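\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fN}{\mathfrak N}
\newcommand{\gb}{\bar g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rk}{\operatorname{rk}}

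\title[Wobbly divisors of order two]{Wobbly divisors of nilpotent order two and their classes in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g\ge2$. In the moduli space of stable bundles of any rank and degree over $C$, we classify the prime divisors whose points admit a nonzero Higgs field of square zero. This answers a question left open by Pe\'on-Nieto. We then compute the class of each divisor by a formula of Vafa--Intriligator type, extending the rank two calculation of Pal and Pauly to all ranks. In particular, we find the branch divisor of the covering of the moduli space by maximal subbundles, together with its class.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge2$ with canonical bundle $K$. A stable bundle $E$ over $C$ is called \textsl{wobbly} if it has a nonzero nilpotent Higgs field $\phi\colon E\to E\otimes K$. Laumon \cite{La} showed that a general bundle is not wobbly. The statement that the wobbly locus is a divisor is known as Drinfeld's conjecture; a proof in arbitrary rank was announced by Pal \cite{Pa}. This divisor supports the singularities of the Hecke eigensheaves in the approach of Donagi and Pantev \cite{DP} to the geometric Langlands correspondence, and so one would like to know its components and their classes. Pal and Pauly \cite{PP} found both in rank two. In higher rank, Pe\'on-Nieto \cite{Pe} studied the bundles having a Higgs field of nilpotent order two, that is, with $\phi\neq0$ and $\phi^2=0$. She proved that they form a locus of pure codimension one, and left open the question of which components of the nilpotent cone give its components.

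In this paper we answer that question, and we compute the classes of all the resulting divisors. Let $E$ have rank $n$ and degree $d$, and suppose $\phi^2=0$. The image of $\phi$ is $F\otimes K$ for a subsheaf $F\subset E$ of some rank $k\le n/2$ and degree $e$. We call $(k,e)$ the \textsl{type} of $\phi$, and set
\begin{equation}\label{nu}
\nu\ :=\ \chi(F,E)\ =\ kd-ne-nk(g-1).
\end{equation}
If $n=2k$, then necessarily $\nu\ge0$. We prove in Theorem \ref{classification} that the bundles with a Higgs field of type $(k,e)$ sweep out a divisor $W_{k,e}$ precisely when
\[ |\nu|\ \le\ k^2(g-1)+1, \]
and that these divisors are irreducible and pairwise distinct.

Their classes are given in Theorem \ref{main}, by a finite recursion whose terms are explicit sums over roots of unity. For example, let $\Theta$ be the ample generator of the Picard group of the moduli space with fixed determinant. For $k=1$ and $n\ge3$, the class is
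\[ \gcd(n,d)\; n^{g-1}\binom{2g}{g+\nu}\,\Theta . \]
When a general bundle has finitely many maximal subbundles, these define a generically finite covering of the moduli space, whose degree was computed by Holla \cite{Ho}. Corollary \ref{closed} gives its branch divisor. For $n\ge3$ one can also ask for the wobbly divisors along which $\phi^2\ne0$. We do not treat these, since the Quot schemes used here do not detect them.

The method is as follows. The classification comes from a tangent space computation, which leads to a linear system of quadrics without base points. To find the classes, we restrict to a Hecke curve $T$, and observe that the relative Quot scheme over $T$ is singular over the points of the divisors $W_{k,e}$ only. Its critical scheme turns out to be smooth, and is a union of Quot schemes of the sheaves $\ker\phi/F$. As in the classical formula for the degree of a dual variety (see also \cite{Par}), this expresses a Chern number in terms of the degrees $T\cdot W_{k,e}$. Following Holla \cite{Ho}, we transport this Chern number to the trivial bundle by Hecke transforms and deformation. There we evaluate it by the localization method of Marian and Oprea \cite{MO}.

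In \S\:2 we classify the divisors. In \S\:3 we study Quot schemes along a Hecke curve, and in \S\:4 we compute the required intersection numbers. The class formulas, with examples in low rank, occupy \S\:5.

\subsection*{Conventions and notation}
The ground field is $\bC$. We put $\gb=g-1$ and abbreviate $F\otimes K$ to $FK$. For sheaves $A,B$ on $C$, we write $\chi(A,B)=\dim\Hom(A,B)-\dim\Ext^1(A,B)$. We fix $n\ge2$ and $d$, excluding the case where $g=n=2$ and $d$ is even (for which see \cite{PP}).

We denote by $\fB$ the stack of bundles of rank $n$ and degree $d$, and by $U$ the moduli space of stable ones. With the above exclusion, the nonstable locus has codimension at least two in $\fB$. The scheme of subsheaves of $E$ of rank $k$ and degree $e$ is written $\Quot_{k,e}(E)$. Its expected dimension is
\begin{equation}\label{v}
v\ :=\ kd-ne-k(n-k)\gb\ =\ \nu+k^2\gb .
\end{equation}

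\section{Nilpotent Higgs fields and wobbly divisors}

\subsection{Very stable bundles}
A bundle is \textsl{very stable} if it has no nonzero nilpotent Higgs field. We shall use two known results.

\begin{theorem}[Laumon \cite{La}]\label{laumon}
A general bundle of any rank and degree is very stable. The nilpotent Higgs fields form a closed conic Lagrangian subvariety of $T^*U$. In particular, each of its components is the conormal variety of its image in $U$.
\end{theorem}

\begin{theorem}[Hirschowitz \cite{Hi}; see also \cite{RT}]\label{hirsch}
For a general pair $(F,H)$ of bundles of given ranks and degrees, one of $\Hom(F,H)$ and $\Ext^1(F,H)$ is zero.
\end{theorem}

If $S$ is a subsheaf of a bundle $E$, then Serre duality gives
\begin{equation}\label{obs}
\Ext^1(S,E/S)^\vee\ =\ \{\phi\colon E\to EK \mid \phi(E)\subset SK,\ \phi(S)=0\}.
\end{equation}
Every such $\phi$ has square zero. Hence if $E$ is very stable, then $\chi(S,E/S)\ge0$, and all the Quot schemes of $E$ are smooth of the expected dimension.

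For dimension counts, recall that the stack of coherent sheaves $A$ of given rank and degree is smooth and irreducible of dimension $-\chi(A,A)$. Over the stack of pairs $(A,B)$, the stack of extensions $0\to A\to *\to B\to0$ is smooth, with irreducible fibers of dimension $-\chi(B,A)$.

\subsection{Higgs fields of square zero}
Let $1\le k\le n/2$. Denote by $\fN_{k,e}$ the stack of pairs $(E,\phi)$ with $\phi^2=0$ and $\phi$ of type $(k,e)$, where in families we require $\coker\phi$ to be flat over the base. Put $G=\ker\phi$ and $H=G/F$. To give $(E,\phi)$ is to give two extensions
\begin{equation}\label{two}
0\to F\xrightarrow{\ \iota\ }G\to H\to0,\qquad
\xi\colon\ 0\to G\to E\xrightarrow{\ \rho\ }FK\to0
\end{equation}
with $G$ locally free; then $\phi=\iota\rho$. We have
\[ \rk H=n-2k,\qquad \deg H=d-2e-2k\gb,\qquad \chi(F,H)=\nu . \]
If $n=2k$, then $H$ is a torsion sheaf and $\nu=k\deg H$. So $\fN_{k,e}$ is nonempty unless $n=2k$ and $\nu<0$. By \eqref{two}, it is smooth and irreducible. Since $\chi(F,FK)=-\chi(F,F)$ and $\chi(H,FK)=-\chi(F,H)$, its dimension is $-\chi(E,E)=\dim\fB$.

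At a general point of $\fN_{k,e}$ the pair $(F,H)$ is general. Thus $F$ is very stable, and $H$ is either a very stable bundle or the structure sheaf of a reduced divisor. Moreover, if $\nu\ge0$, then
\begin{equation}\label{van}
\Ext^1(F,H)\ =\ \Hom(H,FK)^\vee\ =\ 0 .
\end{equation}
This follows from Theorem \ref{hirsch} when $H$ is a bundle, and is clear when $H$ is torsion.

\begin{lemma}\label{hom}
Suppose $\nu\ge0$. At a general point of $\fN_{k,e}$, we have
\[ \dim\Hom(F,G)=\max\{1,\ \nu-k^2\gb\}. \]
\end{lemma}

\begin{proof}
Put $\chi=\chi(F,G)=\nu-k^2\gb$, and let $D$ be the dimension of the stack of all pairs of bundles $(F,G)$ with the given ranks and degrees. A map $\sigma\colon F\to G$ with kernel $A$, image $I$ and cokernel $B$ amounts to an extension of $I$ by $A$ and an extension of $B$ by $I$. Once the ranks and degrees of these sheaves are fixed, the triples $(F,G,\sigma)$ therefore form an irreducible stack of dimension
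\begin{equation}\label{stratum}
-\chi(A,A)-\chi(I,I)-\chi(B,B)-\chi(I,A)-\chi(B,I)=D+\chi-\chi(A,B).
\end{equation}
In particular, the stack $\fJ$ of injective maps has dimension $D+\chi$. It is dominated by $\fN_{k,e}$. By \eqref{van}, the map forgetting $F$ is smooth at a general point of $\fJ$, so both $F$ and $G$ are very stable at such a point.

Let $Z$ be a component of the determinantal locus $\{\Hom(F,G)\ne0\}$ which contains the image of $\fJ$. Its codimension $c$ is at most $\max\{0,1-\chi\}$. At a general point of $Z$ both bundles are very stable, and $m:=\dim\Hom(F,G)\ge\max\{1,\chi\}$. Hence the triples over a dense open part of $Z$ form an irreducible stack of dimension $D-c+m\ge D+\chi$.

Suppose that the general such $\sigma$ is not injective. As $\rk F\le\rk G$, the sheaves $A,I,B$ all have positive rank. Very stability gives $\chi(A,I)\ge0$ and $\chi(I,B)\ge0$; in terms of slopes, $\mu(I)-\mu(A)\ge\gb$ and $\mu(B)-\mu(I)\ge\gb$. Then $\chi(A,B)\ge\gb\,\rk A\,\rk B>0$, which contradicts \eqref{stratum}.

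Thus the general $\sigma$ lies in $\fJ$. It follows that $\fJ$ dominates $Z$ and that $D-c+m=D+\chi$. So $m=\chi+c\le\max\{1,\chi\}$.
\end{proof}

\begin{proposition}\label{codim}
At a general point of $\fN_{k,e}$, the relative tangent space of $\fN_{k,e}\to\fB$ has dimension $\max\{1,|\nu|-k^2\gb\}$. This is also the codimension of the closure of the image.
\end{proposition}

\begin{proof}
The two stacks are smooth of the same dimension, so the second statement follows from the first by generic smoothness. If $\nu<0$, then the general $H$ is a bundle. Passing to $(E^\vee,{}^t\phi)$ replaces $(F,H)$ by $((FK)^\vee,H^\vee)$, and so changes the sign of $\nu$. We may therefore assume $\nu\ge0$.

The cokernel of $\phi+\epsilon\phi'$ is flat over the dual numbers if and only if $\phi'$ induces the zero map $\ker\phi\to\coker\phi$. So the relative tangent space is
\[ \{\phi'\colon E\to EK\mid \phi'(G)\subset FK,\ \ \phi\phi'+\phi'\phi=0\}. \]
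Write $b=\phi'|_G\in\Hom(G,FK)$. The second condition then reads $\rho\phi'=-b\iota\rho$. In other words, $\phi'$ is a morphism from the extension $\xi$ to its twist by $K$, inducing $\iota b$ on $G$ and $-b\iota$ on $FK$. For a given $b$, such a morphism exists if and only if
\begin{equation}\label{lift}
(\iota b)\,\xi+\xi\,(b\iota)=0\quad\text{in}\quad\Ext^1(FK,GK)=\Hom(G,FK)^\vee,
\end{equation}
and it is then unique up to $\Hom(F,G)$. View $\xi$ as a linear form on $\Hom(G,FK^2)$. Pairing \eqref{lift} with $b'$, we see that it holds exactly when $b$ is in the radical of the symmetric form
\[ q_\xi(b,b')\ =\ \langle\xi,\ b'\iota b+b\iota b'\rangle . \]

As $\xi$ varies with $F\subset G$ fixed, the $q_\xi$ form a linear system of quadrics. It has no base points. Indeed, if $b\iota b=0$, then the Higgs field $b\iota$ on $F$ has square zero, and so vanishes. Hence $b$ factors through $H$, and $b=0$ by \eqref{van}. By Bertini's theorem, $q_\xi$ is nondegenerate for general $\xi$. The relative tangent space is then $\Hom(F,G)$, and we apply Lemma \ref{hom}.
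\end{proof}

\subsection{The divisors}

\begin{definition}
A pair $(k,e)$ with $1\le k\le n/2$ is \textsl{admissible} if $|\nu|\le k^2\gb+1$, and also $\nu\ge0$ in the case $n=2k$. For such a pair, $W_{k,e}\subset U$ is the closure of the locus of stable bundles having a square-zero Higgs field of type $(k,e)$.
\end{definition}

\begin{theorem}\label{classification}
The prime divisors of $U$ whose points admit a nonzero Higgs field of square zero are exactly the $W_{k,e}$ with $(k,e)$ admissible, and these are pairwise distinct. For a general $E\in W_{k,e}$, the nilpotent Higgs fields form a single line, namely the conormal line of $W_{k,e}$ at $E$.
\end{theorem}

\begin{proof}
By Proposition \ref{codim}, the image of $\fN_{k,e}$ has codimension one in $\fB$ if and only if $(k,e)$ is admissible. In that case it meets the stable locus, and so $W_{k,e}$ is a prime divisor.

Now let $W$ be any prime divisor of wobbly bundles, and $E\in W$ a general point. By Theorem \ref{laumon}, the nilpotent cone is the union of the conormal varieties of finitely many irreducible closed subsets of $U$. Of these subsets, only $U$ and $W$ can contain $E$. So the nilpotent Higgs fields on $E$ form the conormal line of $W$. If these have square zero, then their type $(k,e)$ is determined by $W$, and the image of $\fN_{k,e}$ contains a dense subset of $W$. By Proposition \ref{codim}, the pair $(k,e)$ is admissible and $W=W_{k,e}$.
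\end{proof}

Fix a line bundle $\Lambda$ of degree $d$, and let $SU$ be the moduli space of semistable bundles of rank $n$ and determinant $\Lambda$. Let $W^\Lambda_{k,e}\subset SU$ be the closure of $W_{k,e}\cap SU$. This intersection is a reduced divisor, since $W_{k,e}$ is invariant under $\Pic^0(C)$ and the tensor product map $(SU\cap U)\times\Pic^0(C)\to U$ is \'etale.

\begin{remark}\label{components}
The divisor $W^\Lambda_{k,e}$ is irreducible unless $n=2k$ and $\nu=0$. Indeed, by Theorem \ref{classification} and \eqref{two}, its components correspond to those of the stack of pairs $(F,H)$ with $(\det F)^2\otimes K^k\otimes\det H\cong\Lambda$. If $\rk H>0$, this condition just fixes $\det H$. If $H$ is torsion of length $\ell$, then we obtain the components of the pullback to $C^{(\ell)}$ of multiplication by two on the Jacobian, and this is connected for $\ell>0$. For $\ell=0$ there are $2^{2g}$ components. They are permuted transitively by the $n$-torsion of $\Pic^0(C)$, and so have the same class.
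\end{remark}

\section{Quot schemes along a Hecke curve}

\subsection{Hecke curves}
We recall a construction from \cite{NR}. Fix $x\in C$. Let $E^+$ be a bundle of rank $n$ and determinant $\Lambda(x)$, and let $T\cong\mathbb P^1$ be a pencil of hyperplanes in $E^+_x$. The sequence
\[ 0\to\cE\to E^+\boxtimes\cO_T\to\cO_x\boxtimes\cO_T(1)\to0 \]
defines a family of bundles $E_s$, for $s\in T$, called a \textsl{Hecke curve}.

Letting the determinant vary for a moment, the stack of triples $(E^+,T,s)$ is a $\mathbb P^1$-bundle over that of pairs $(E^+,T)$, and is a tower of projective bundles over $\fB$. It follows that a general Hecke curve avoids any given closed substack of codimension two. By generic smoothness, it also meets any given reduced divisor transversally. Twisting back to determinant $\Lambda$ and using \S\:2, we may therefore fix $T$ with the following properties.
\begin{enumerate}
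\item[(a)] The bundle $E^+$ is very stable, and every $E_s$ is stable.
\item[(b)] If $E_s$ has a nonzero Higgs field $\phi$ of square zero, of type $(j,f)$ say, then $(j,f)$ is admissible and $\phi$ is unique up to scalar. Moreover, $W_{j,f}$ is smooth at $E_s$ with conormal vector $\phi$, and $T$ is transverse to it at $s$. Every intersection of $T$ with $W_{j,f}$ is of this kind.
\item[(c)] In (b), the relative tangent space of $\fN_{j,f}\to\fB$ at $(E_s,\phi)$ is $\bC\phi$. The associated sheaf $H_s$ is very stable, or is the structure sheaf of a reduced divisor.
\end{enumerate}

Write $w(j,f):=T\cdot W_{j,f}$. By \cite{DN}, the variety $SU$ is locally factorial with $\Pic(SU)=\mathbb Z\Theta$. The pullback of $\Theta$ to $T$ is $\det R\Gamma(\cE\otimes V)^{-1}$ for a bundle $V$ of rank $n/\gcd(n,d)$, and so has degree $n/\gcd(n,d)$. Therefore
\begin{equation}\label{class}
[W^\Lambda_{j,f}]\ =\ \frac{\gcd(n,d)}{n}\;w(j,f)\,\Theta .
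\end{equation}

\subsection{The critical scheme}
Let $1\le k\le n/2$ and let $e$ be any integer. Denote by $\pi\colon\cQ\to T$ the relative Quot scheme with fibers $\Quot_{k,e}(E_s)$, and by $\cS$ its universal subsheaf.

\begin{proposition}\label{critical}
The scheme $\cQ$ is empty or smooth of dimension $v+1$. The zero scheme $\Sigma$ of $d\pi$ is smooth, and
\[ \Sigma\ \cong\ \coprod_{j\le k,\ f}\ \ \coprod_{E_s\in W_{j,f}}\Quot_{k-j,\,e-f}(H_s). \]
\end{proposition}

\begin{proof}
Let $S\subset E=E_s$ be a point of $\cQ$. By \eqref{obs} and (b), the space $\Ext^1(S,E/S)$ is nonzero exactly when $E$ lies on some $W_{j,f}$ and $F\subset S\subset G$. Its dual is then $\bC\phi$. By transversality, the Kodaira--Spencer class of $T$ pairs nontrivially with $\phi$, so it spans $\Ext^1(S,E/S)$. This means that $T\to\fB$ is transverse to the smooth stack of pairs $S\subset E$. Hence $\cQ$ is smooth of dimension $v+1$, and the complex $d\pi\colon T_\cQ\to\pi^*T_T$ represents the relative $R\Hom(\cS,\cE/\cS)$. In particular, $\Sigma$ is as stated set-theoretically.

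By (c), every subsheaf $A$ of $H=H_s$ satisfies
\begin{equation}\label{Hvan}
\Hom(H/A,AK)\ =\ \Ext^1(A,H/A)^\vee\ =\ 0 ;
\end{equation}
in the torsion case, $A$ and $H/A$ have disjoint supports. So $\Quot_{k-j,e-f}(H)$ is a smooth closed subscheme of $\cQ$. It remains to show that every tangent vector to $\Sigma$ is tangent to this subscheme.

Let $S_\epsilon\subset E_\epsilon$ be a $\bC[\epsilon]$-point of $\Sigma$. The differential of the above complex vanishes over $\bC[\epsilon]$. By Serre duality, $\phi$ therefore lifts to a Higgs field $\phi_\epsilon$ with $\phi_\epsilon(S_\epsilon)=0$ and $\phi_\epsilon(E_\epsilon)\subset S_\epsilon K$. The sheaf $\coker\phi_\epsilon$ is flat if and only if the connecting map
\[ \theta\colon\ G=\ker\phi\ \longrightarrow\ \coker\phi=(E/F)K \]
is zero. Here $\theta(u)$ is the class of $\phi_\epsilon(\tilde u)/\epsilon$, for any local lift $\tilde u$ of $u$. Local sections of $S$ lift to $S_\epsilon$, so $\theta(S)=0$. Since $E_\epsilon/S_\epsilon$ is flat, we have $S_\epsilon\cap\epsilon E=\epsilon S$, so $\theta$ takes values in $(S/F)K$. Applying \eqref{Hvan} to $A=S/F$, we get $\theta=0$.

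Thus $(E_\epsilon,\phi_\epsilon)$ is a tangent vector to $\fN_{j,f}$, and so $E_\epsilon$ is tangent to $W_{j,f}$. As $T$ is transverse to $W_{j,f}$, the underlying tangent vector to $T$ is zero. By (c), we now have $\phi_\epsilon=(1+c\epsilon)\phi$ for some $c\in\bC$. Hence $F[\epsilon]\subset S_\epsilon\subset G[\epsilon]$, as required.
\end{proof}

\begin{definition}
Let $H$ be a very stable bundle of rank $h$ and degree $\ell$, or, if $h=0$, the structure sheaf of a reduced divisor of degree $\ell$. We set
\[ \varepsilon_{h,\ell}(i,a):=\int_{\Quot_{i,a}(H)}c(\Omega),\qquad\qquad
\alpha_{n,d}(k,e):=\int_{\cQ}c(\Omega_\cQ-\pi^*\Omega_T). \]
\end{definition}

The first number does not depend on $H$, as the Quot schemes form a smooth projective family over an irreducible base. For $i=0$, clearly
\begin{equation}\label{trivial}
\varepsilon_{0,\ell}(0,a)=\binom{\ell}{a},\qquad
\varepsilon_{h,\ell}(0,a)=\delta_{a,0}\quad(h>0).
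\end{equation}

\begin{corollary}\label{relation}
Summing over the admissible $(j,f)$ with $j\le k$, we have
\[ \alpha_{n,d}(k,e)\ =\ \sum_{(j,f)}\varepsilon_{n-2j,\;d-2f-2j\gb}(k-j,\,e-f)\;w(j,f). \]
\end{corollary}

\begin{proof}
The left side is the degree of the top Chern class of $\Omega_\cQ\otimes\pi^*T_T$, and $d\pi$ is a section of this bundle with smooth zero scheme $\Sigma$. On each component of $\Sigma$ the map $\pi$ is constant, and the derivative of this section is the Hessian $T_\cQ|_\Sigma\to\Omega_\cQ|_\Sigma$. The Hessian is symmetric with kernel $T_\Sigma$, so its cokernel is $\Omega_\Sigma$. The excess intersection formula \cite[\S\S\:6.3, 14.1]{Fu} gives $\alpha_{n,d}(k,e)=\int_\Sigma c(\Omega_\Sigma)$. Now use Proposition \ref{critical}.
\end{proof}

\section{Intersection numbers on Quot schemes}

\subsection{Notation}
Let $1\le k<n$. Put
\[ y(z)=\frac{z}{1-z},\qquad\lambda(z)=\frac{y'(z)}{y(z)}=\frac1{z(1-z)} . \]
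For variables $z_1,\dots,z_k$, write $z_{ij}=z_i-z_j$ and
\[ B_i(z)\ :=\ y(z_i)^n\prod_{j\ne i}\frac{1-z_{ij}}{1+z_{ij}} . \]
Let $\zeta=\{\zeta_1,\dots,\zeta_k\}$ be a set of $k$ distinct $n$th roots of unity. Taking $n$th roots and applying the inverse function theorem, we see that the equations $B_1=\dots=B_k=t^n$ have a unique power series solution $z_i=\zeta_it+O(t^2)$. Since $\prod_iB_i=\prod_iy(z_i)^n$, it satisfies
\begin{equation}\label{momentum}
\prod_iy(z_i)\ =\ \zeta_1\cdots\zeta_k\;t^k .
\end{equation}
Evaluating at this solution, we define power series
\[ \Phi_\zeta(t):=t^{k^2}\det\Big(\frac{\partial\log B_i}{\partial z_j}\Big)\prod_{i\ne j}\frac{1-z_{ij}}{z_{ij}},\qquad
\Psi_\zeta(t):=t\sum_i\lambda(z_i). \]
Sums over $\zeta$ will run over all $\binom nk$ such sets, and $[t^m]$ denotes the coefficient of $t^m$.

\subsection{A Vafa--Intriligator-type formula}
On a Quot scheme, let $z_1,\dots,z_k$ also denote the Chern roots of $\cS_x^\vee$. For a convergent symmetric power series $R$ and a very stable bundle $V$ of rank $n$ and degree $d$, set
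\[ I_{d,e}(R)\ :=\ \int_{\Quot_{k,e}(V)}c(\Omega)\,R(z). \]
As before, this is independent of $V$. The equations $B_i=t^n$ are Bethe equations, and sums of the following shape are familiar in gauge theory \cite{NS}. Our proof combines the localization of \cite{MO} with Lagrange inversion, as is done for torsion quotients in \cite{OP}.

\begin{proposition}\label{VI}
We have
\[ I_{0,e}(R)\ =\ (-1)^{(k-1)e}\;[t^{-ne}]\ \sum_\zeta\big(t^{k(n-k)}\Phi_\zeta(t)\big)^{\gb}\,R(z). \]
\end{proposition}

\begin{proof}
Quot schemes carry virtual classes, with virtual tangent bundle $T^{\rm vir}=R\Hom(\cS,V/\cS)$, which are compatible with deformations of $V$ (see \cite[\S\:2]{MO} and \cite{BF}). So we may take $V=\cO_C^{\oplus n}$ and integrate $c((T^{\rm vir})^\vee)R$ over the virtual class. We localize \cite{GP} with respect to the diagonal torus, with parameters $u_1,\dots,u_n$.

By \cite[\S\:3]{MO}, the fixed loci are the products $\prod_iC^{(m_i)}$ with $\sum m_i=-e$, one for each subset $\{a_1,\dots,a_k\}\subset\{1,\dots,n\}$. On such a locus $\cS^\vee=\bigoplus\cL_i$, where $\cL_i$ is the line bundle of the $i$th universal divisor. We have $z_i=x_i+u_{a_i}$, where $x_i$ is the class of $x+C^{(m_i-1)}$, and
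\[ T^{\rm vir}\ =\ \sum_{i,a}R\Gamma(\cL_i)\,e^{-u_a}\ -\ \sum_{i,j}R\Gamma(\cL_i\otimes\cL_j^{-1}). \]
The terms with $a=a_i$ and those with $j=i$ make up the tangent bundle of the fixed locus.

Let $\theta_i$ be the theta class of the $i$th Jacobian, and $\theta_{ij}$ the pullback of the theta class by the difference map. By Grothendieck--Riemann--Roch, each summand has Chern character $e^z(m-\gb-\theta)$, where $(z,m,\theta)$ is $(z_i-u_a,m_i,\theta_i)$ or $(z_{ij},m_i-m_j,\theta_{ij})$. On such a class, the multiplicative characteristic class attached to a function $\psi$ takes the value
\[ \psi(z)^{m-\gb}\exp\big(-\theta\,\psi'(z)/\psi(z)\big). \]
The moving summands enter the localization formula with $\psi(z)=(1-z)/z$, and those with $a=a_i$ enter with $\psi(z)=1-z$. By Poincar\'e's formula, $x_i^p$ pushes forward to $\theta_i^{g-m_i+p}/(g-m_i+p)!$ on the Jacobian. That is,
\[ \int_{C^{(m_i)}}(\,\cdot\,)\ =\ \Res_{x_i=0}\int_{\Pic^{m_i}(C)}(\,\cdot\,)\;x_i^{\gb-m_i}e^{\theta_i/x_i}\,dx_i , \]
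and this supplies the missing factor $1/z$ for $a=a_i$. Put
\[ Y_i=\prod_ay(z_i-u_a)\prod_{j\ne i}\frac{y(z_{ji})}{y(z_{ij})},\qquad
P=\prod_{i,a}y(z_i-u_a)\prod_{i\neq j}y(z_{ij})^{-1}. \]
The integrand on the product of Jacobians is then
\[ R\,P^{\gb}\prod_iY_i^{-m_i}\cdot\exp\Big(\sum_{i,a}\lambda(z_i-u_a)\theta_i-\sum_{i\ne j}\lambda(z_{ij})\theta_{ij}\Big). \]
Write $\theta_i=\sum_{c=1}^g\gamma^i_c\gamma^i_{c+g}$ in a symplectic basis. The exponent becomes $\sum_c\sum_{i,j}J_{ij}\gamma^i_c\gamma^j_{c+g}$, where $J_{ij}=\partial\log Y_i/\partial z_j$. So the exponential integrates to $J^g$, where $J=\det(J_{ij})$, and the fixed locus contributes
\[ \Res_{z_i=u_{a_i}}\ (PJ)^{\gb}R\ \prod_i\frac{dY_i}{Y_i^{m_i+1}} . \]
For small general $u$, the $Y_i$ are coordinates centered at $(u_{a_1},\dots,u_{a_k})$, and $PJ$ is holomorphic there. Multiply by $q^{\sum m_i}$ and sum over the $m_i$. The result is the value of $(PJ)^{\gb}R$ at the solution of
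\begin{equation}\label{bethe}
Y_1=\dots=Y_k=q
\end{equation}
near $(u_{a_1},\dots,u_{a_k})$.

It remains to set $u=0$. Near the origin, $Y_i$ is $\prod_a(z_i-u_a)$ times a unit, so \eqref{bethe} defines a finite flat cover of degree $n^k$ of a neighborhood of $(u,q)=0$. Let $\Gamma(u,q)$ be the sum of $(PJ)^{\gb}R$ over the solutions with distinct coordinates, taken up to order. It is a meromorphic germ.

For general $u$ and $q$ near $0$, there is one simple solution near each point $(u_{a_1},\dots,u_{a_k})$, with repetitions allowed. If $a_i=a_j$, then $z_i=z_j$ by uniqueness and symmetry. Hence the expansion of $\Gamma$ in $q$ is the generating series of the equivariant integrals, which lies in $\bC[[u,q]]$. A quotient of convergent power series which is a formal power series is convergent. So $\Gamma$ is holomorphic, and $\Gamma(0,q)=\sum_eI_{0,e}(R)q^{-e}$.

Finally, at $u=0$ we have $Y_i=(-1)^{k-1}B_i$. For small $q=(-1)^{k-1}t^n\ne0$, there are $n^k$ simple solutions $z_i=\zeta_it+O(t^2)$. By the same symmetry argument, those with a repeated $\zeta_i$ stay on a diagonal as $u$ varies, and so do not contribute to $\Gamma$. At the others, $PJ=t^{k(n-k)}\Phi_\zeta$ by \eqref{momentum}. The formula follows.
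\end{proof}

\subsection{Hecke transforms}

\begin{proposition}\label{numbers}
With $v$ as in \eqref{v}, we have for $1\le k\le n/2$
\begin{align*}
\varepsilon_{n,d}(k,e)&\ =\ (-1)^{(k-1)e}\sum_\zeta(\zeta_1\cdots\zeta_k)^{-d}\;[t^{v}]\,\Phi_\zeta^{\,g-1},\\
\alpha_{n,d}(k,e)&\ =\ (-1)^{(k-1)e}\sum_\zeta(\zeta_1\cdots\zeta_k)^{-d}\;[t^{v+1}]\,\Phi_\zeta^{\,g-1}\Psi_\zeta .
\end{align*}
The first formula also holds when $g=n=2$ and $d$ is even.
\end{proposition}

\begin{proof}
Both sides of each formula are unchanged on replacing $(d,e)$ by $(d-n,e-k)$, so we may assume $d<0$. Let $V^+$ be a general bundle of degree $d'+1$, and $V$ the kernel of a general surjection $V^+\to\cO_x$. Both are very stable. Thus $\Quot_{k,e}(V)\subset\Quot_{k,e}(V^+)$, which is the zero scheme of a section of $\cS_x^\vee$, is smooth of codimension $k$. By adjunction,
\[ I_{d',e}(R)\ =\ I_{d'+1,e}\Big(R\prod_iy(z_i)\Big). \]
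Iterating, we obtain $\varepsilon_{n,d}(k,e)=I_{0,e}\big(\prod_iy(z_i)^{-d}\big)$.

In the same way, $\cQ\subset\Quot_{k,e}(E^+)\times T$ is the zero scheme of a section of $\cS_x^\vee\boxtimes\cO_T(1)$, and it is smooth of codimension $k$ by Proposition \ref{critical}. If $\eta$ is the class of a point of $T$, then
\begin{align*}
\alpha_{n,d}(k,e)&=\int_{\Quot_{k,e}(E^+)\times T}c(\Omega_{\Quot})\prod_iy(z_i+\eta)\\
&=I_{d+1,e}\Big(\prod_iy(z_i)\sum_i\lambda(z_i)\Big)
=I_{0,e}\Big(\prod_iy(z_i)^{-d}\sum_i\lambda(z_i)\Big).
\end{align*}
Now apply Proposition \ref{VI} and \eqref{momentum}.
\end{proof}

\section{Class formulas for wobbly divisors}

\subsection{The general case}

\begin{theorem}\label{main}
For each admissible pair $(k,e)$, we have
\[ [W^\Lambda_{k,e}]\ =\ \frac{\gcd(n,d)}{n}\;w(k,e)\,\Theta , \]
where the integers $w(k,e)$ are determined by the finite recursion
\[ w(k,e)\ =\ \alpha_{n,d}(k,e)-\sum_{(j,f)}\varepsilon_{n-2j,\;d-2f-2j\gb}(k-j,\,e-f)\;w(j,f). \]
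Here $(j,f)$ runs over the admissible pairs with either $j<k$, or $j=k=n/2$ and $f<e$. The numbers $\alpha$ and $\varepsilon$ are given by Proposition \ref{numbers} and \eqref{trivial}.
\end{theorem}

\begin{proof}
By \eqref{trivial}, the coefficient of $w(k,e)$ in Corollary \ref{relation} is $1$. The coefficient of $w(k,f)$ for $f\ne e$ vanishes unless $n=2k$ and $f<e$. This gives the recursion, and the class is given by \eqref{class}.
\end{proof}

\subsection{Closed formulas}
For a set $\zeta$ as above, put $p_\zeta=\zeta_1+\dots+\zeta_k$ and
\[ m_\zeta\ :=\ (-1)^{(k-1)e}(\zeta_1\cdots\zeta_k)^{-d}\left(\frac{n^k}{\prod_i\zeta_i\prod_{i\ne j}(\zeta_i-\zeta_j)}\right)^{g-1}. \]
When $v=0$, the sum $\sum_\zeta m_\zeta$ is Holla's number of maximal subbundles.

\begin{corollary}\label{closed}
Let $1\le k\le n/2$.
\begin{enumerate}
\item If $n\ge3$ and $(1,e)$ is admissible, then $w(1,e)=n^g\binom{2g}{g+\nu}$.
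\item If $v=-1$ and $n>2k$, then $w(k,e)=\sum_\zeta m_\zeta\,\overline{p_\zeta}$.
\item Suppose $v=0$. Then exactly one prime divisor of $U$ consists of bundles $E$ for which $\Quot_{k,e}(E)$ fails to be finite and reduced. It is $W_{k,e}$ if $n>2k$, and $W_{k,e-k\gb}$ if $n=2k$. Its class in $SU$ is
\[ \frac{2\gcd(n,d)}{n^2}\sum_\zeta m_\zeta\Big(k(n-k)+\big(k(n-k)(g-1)+g\big)|p_\zeta|^2\Big)\,\Theta . \]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Here $y(z)=\zeta t$, so $\Psi_\zeta=\zeta^{-1}(1+\zeta t)^2$ and $\Phi_\zeta=n\Psi_\zeta$. Since $v+1=g+\nu\equiv g+d \bmod n$, we get $\alpha_{n,d}(1,e)=n^g\binom{2g}{g+\nu}$. The sum in Theorem \ref{main} is empty.

For (2) and (3), we first show that if $v\le0$, then no part of $\Sigma$ has $j<k$. A point of such a part gives a subsheaf $A\subset H$ with quotient $B$, both of positive rank, with $\chi(A,B)\ge0$. In particular $\mu(A)<\mu(B)$, so $\chi(F,A)\le-1$ or $\chi(F,B)\ge1$. By admissibility, $|\chi(F,A)+\chi(F,B)|\le j^2\gb+1$. In either case,
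\[ v\ =\ \chi(A,B)+\chi(F,B)-\chi(F,A)+j^2\gb\ \ge\ 1 . \]
So $w(k,e)=\alpha_{n,d}(k,e)$ if $n>2k$. If $n=2k$ and $v=0$, then a pair $(k,f)$ with $\deg H=\ell$ has $e-f=(\ell+k\gb)/2$. Its coefficient in Corollary \ref{relation} vanishes unless $\ell\ge k\gb$. Admissibility and parity then force $\ell=k\gb$, and the coefficient is $1$. With Proposition \ref{critical}, this identifies the divisor in (3).

It remains to expand $\Phi_\zeta$ and $\Psi_\zeta$. The equations $B_i=t^n$ give
\[ z_i=\zeta_it\Big(1-\frac{(n-2k)\zeta_i+2p_\zeta}{n}\,t+O(t^2)\Big). \]
The matrix $(\partial\log B_i/\partial z_j)$ has diagonal entries $n/z_i+n-2k+2+O(t)$, and its other entries are bounded. Hence, modulo $t^2$,
\[ \frac{\Phi_\zeta}{\Phi_\zeta(0)}=1+\frac2n\big(k(n-k)+1\big)p_\zeta\,t,\qquad
\Psi_\zeta=\overline{p_\zeta}+\frac2n\big(k(n-k)+|p_\zeta|^2\big)t . \]
Substituting into Proposition \ref{numbers}, we obtain (2) and (3).
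\end{proof}

\subsection{Results in low rank}
For $n=2$, write $w_\ell$ for the degree on $T$ of the divisor with $\deg H=\ell$. Corollary \ref{relation} reads
\[ 2^g\binom{2g}{g+\nu}=\sum_{\ell\equiv d \bmod 2}\binom{\ell}{(\ell-\nu)/2}\,w_\ell . \]
Expanding $(2+q+q^{-1})^g$ in two ways shows that $w_\ell=2^{2g-\ell}\binom g\ell$. By \eqref{class}, this agrees with \cite[Theorem 1.3]{PP}. For $n=3$, every nonzero Higgs field of square zero has $k=1$, and Corollary \ref{closed} (1) gives all the classes. The first case in which different values of $k$ interact is $n=4$.

\begin{theorem}
Let $g=2$ and $n=4$. The divisors $W^\Lambda_{k,e}$, labeled by $(k,\nu)$, have the following classes.
\begin{enumerate}
\item For $d=0$, the types $(1,0)$, $(2,0)$ and $(2,4)$ have classes $96\,\Theta$, $16\cdot56\,\Theta$ and $240\,\Theta$.
\item For $d=1$, the types $(1,1)$ and $(2,2)$ have classes $16\,\Theta$ and $256\,\Theta$.
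\item For $d=2$, the types $(1,\pm2)$ each have class $8\,\Theta$, and the types $(2,0)$ and $(2,4)$ have classes $16\cdot40\,\Theta$ and $136\,\Theta$.
\end{enumerate}
The divisors of type $(2,0)$ have $16$ components of equal class, and the others are irreducible.
\end{theorem}

\begin{proof}
The classes with $k=1$ come from Corollary \ref{closed}. For $k=2$, put $r=y(z_1)y(z_2)=\zeta_1\zeta_2t^2$ and $s=y(z_1)+y(z_2)$. If $\zeta_1=-\zeta_2$, the equations $B_i=t^4$ reduce to $(1+r)s+2r=0$, and substitution gives
\[ t^{-5}\Phi_\zeta\Psi_\zeta=8(r+r^{-1})^2 . \]
Otherwise they reduce to $(1+r)(s^2-2r)+2rs=0$. Setting $c=1+s(1+r)/r$, we find
\[ t^{-5}\Phi_\zeta\Psi_\zeta=2c(c-1)(c+3)^3,\qquad c^2=2r+5+2r^{-1}. \]
Replacing $\zeta$ by $-\zeta$ changes the sign of $c$, so only the even part $16c^4$ contributes. The nonzero values of $\alpha_{4,d}(2,e)$ are therefore
\[
\begin{array}{lll}
d=0: & 240,\ 2144,\ 240 & (e=-1,-2,-3),\\
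d=1: & 1280,\ 1280 & (e=-1,-2),\\
d=2: & 272,\ 2080,\ 272 & (e=0,-1,-2).
\end{array}
\]
Also $\varepsilon_{2,\ell}(1,a)=4\binom{2}{\ell-2a-1}$ by Proposition \ref{numbers}. The classes now follow from Theorem \ref{main}. For instance, when $d=0$ we have $w(2,-3)=240$ and $w(2,-2)=2144-2\cdot240-8\cdot96=896$. The statement on components is Remark \ref{components}.
\end{proof}

\end{document}
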